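\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\E{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\V{{\mathcal V}}
\def\aC{{\mathbb C}}
\def\aR{{\mathbb R}}
\def\re{\operatorname{Re}}

\begin{document}
\title[Projective limits on hyperconvex manifolds]{The projective limit of Poletsky--Stessin Hardy spaces on hyperconvex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that on every hyperconvex manifold $D$ and for every $0<p<\infty$ the projective limit of the Poletsky--Stessin Hardy spaces $H^p_u(D)$ is the algebra $H^\infty(D)$ with the ultrastrong operator topology of its action on a single Hardy space $H^p(D)$. If $p$ is an even integer, or if $D$ is a strongly pseudoconvex domain, this is the strong operator topology.
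\par For the proof we attach to $D$ an ideal boundary on which all $H^p_u(D)$ become weighted spaces, and we show that every integrable weight is dominated by the weight of an exhaustion function of almost the same mass.
\end{abstract}
\keywords{Hardy spaces, pluripotential theory, ideal boundaries, multipliers}
\subjclass[2020]{Primary: 32A35; secondary: 32A70, 32U10}
\maketitle

\section{Introduction}
\par In \cite{PS} E. Poletsky and M. Stessin associated a Hardy space $H^p_u(D)$ with each negative plurisubharmonic exhaustion function $u$ of a hyperconvex domain $D$. The largest of these spaces, $H^p(D)$, corresponds to a pluricomplex Green function. On the unit disk they are weighted Hardy spaces (see \cite{AG,Sa,Sh}), and their weights were characterized by Poletsky and K. R. Shrestha in \cite{PSh}.

\par The spaces $H^p_u(D)$ with $u$ of Monge--Amp\`ere mass 1 form a projective system. Poletsky proved in \cite[Theorem 5.2]{P1} that if $D$ is a strongly pseudoconvex domain with $C^2$ boundary and $p\ge1$, then its limit $X^p$ consists of the bounded holomorphic functions. His proof uses admissible limits, peak functions and the decay of Green functions as the pole tends to the boundary. The topology of the limit is described there through the norms of the spaces $H^p_u(D)$ themselves.

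\par In this paper we remove the assumptions on the boundary and on $p$, and we identify the topology. Our main result, Theorem \ref{T:main}, says that on every hyperconvex manifold, in particular on every bounded hyperconvex domain, and for all $0<p<\infty$ the space $X^p$ is $H^\infty(D)$ with the topology given by
\[f\mapsto\Big(\sum_j\|fh_j\|^p_{H^p}\Big)^{1/p},\qquad \sum_j\|h_j\|^p_{H^p}<\infty.\]
This is the ultrastrong topology of multiplication operators on $H^p(D)$. When $p$ is an even integer or $D$ is strongly pseudoconvex, we prove that it is simply the strong operator topology. Whether this last simplification holds in the remaining cases is left open.

\par As applications we find the bounded sets and the convergent sequences in $X^p$ and, for $p\ge1$, its dual. None of them depends on $p$. Nevertheless, the spaces $X^p$ are pairwise non-isomorphic unless $H^\infty(D)=\aC$. We also extend to all hyperconvex manifolds and all $p\ge1$ the reduction of $H^\infty$ problems to $H^p_u$ problems that was obtained for the disk and $p>1$ in \cite{PSh}.

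\par The equality $X^p=H^\infty(D)$ of sets follows from the study of envelopes in Section \ref{S:env}. The identification of the topology takes more work. In Sections \ref{S:ib} and \ref{S:hs} we realize all $H^p_u(D)$ as weighted spaces on one ideal boundary and prove a sharp domination theorem for the weights. In Section \ref{S:wm} we replace weights by moduli of holomorphic functions.

\section{Exhaustion functions}\label{S:ef}
\par Throughout the paper $D$ is a {\it hyperconvex manifold}. This means that $D$ is a connected Stein manifold of dimension $n\ge1$, and that the set $\E$ of continuous plurisubharmonic functions $u:D\to(-\infty,0)$ with compact sublevel sets $\{u\le r\}$, $r<0$, is not empty. We write
\[u\vee v=\max\{u,v\},\qquad MA(u)=\int_D(dd^cu)^n,\qquad \mu(\phi)=\int\phi\,d\mu.\]
Let $\E_0$ and $\E_1$ be the sets of $u\in\E$ with $MA(u)<\infty$ and $MA(u)=1$ respectively. In \cite{PS,P1} exhaustion functions may take the value $-\infty$. This gives nothing new, because $u$ and $u\vee(-1)$ have the same mass and define the same Hardy norms. The basic properties of the Monge--Amp\`ere operator from \cite{BT} will be used freely.

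\par For $u\in\E$ and $r<0$ Demailly's measure
\[\mu_{u,r}=(dd^c(u\vee r))^n-{\bf 1}_{\{u\ge r\}}(dd^cu)^n\]
is nonnegative and is carried by $\{u=r\}$. In this section $\phi:D\to[0,\infty)$ is a continuous plurisubharmonic function. The Lelong--Jensen formula (see \cite{D1} and \cite[Theorem 1.7]{D2}) states that
\[\mu_{u,r}(\phi)=\int_{\{u<r\}}\phi\,(dd^cu)^n+\int_{\{u<r\}}(r-u)\,dd^c\phi\wedge(dd^cu)^{n-1}.\]
For $u_1,\dots,u_n\in\E$ we set
\[I_\phi(u_1,\dots,u_n)=\int_D(-u_1)\,dd^cu_2\wedge\dots\wedge dd^cu_n\wedge dd^c\phi\in[0,\infty],\]
and we let $I_\phi(u)=I_\phi(u,\dots,u)$ and $I_\phi(0)=0$. Then $\mu_{u,r}(\phi)$ increases, as $r\to0^-$, to
\begin{equation}\label{e:L}
L_u(\phi)=\int_D\phi\,(dd^cu)^n+I_\phi(u).
\end{equation}
In particular, $L_u(1)=MA(u)$ and $L_{cu}=c^nL_u$. If $u=v$ outside a compact set, then $\mu_{u,r}=\mu_{v,r}$ for $r$ near 0, and so $L_u=L_v$.

\begin{Lemma}\label{L:loc}
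Let $u\in\E$. Then $MA(u)>0$, and for each compact set $K\subset D$ there is a constant $C$ such that $\sup_K\phi\le CL_u(\phi)$ for all $\phi$. Every real function in $C_0^\infty(D)$ is a difference of two bounded nonnegative continuous plurisubharmonic functions.
\end{Lemma}
\begin{proof}
Choose $\delta>0$ with $u<-3\delta$ on $K$, and a smooth strictly plurisubharmonic function $s$ on $D$ with $|s|<\delta$ on $\{u\le-\delta\}$. Let $v=u\vee(s-2\delta)$ on $\{u<-\delta\}$ and $v=u$ elsewhere. Then $v\in\E$, $L_v=L_u$, and $v=s-2\delta$ near $K$. The first two claims follow from (\ref{e:L}) for $v$ and the sub-mean value inequality. If $\chi$ is smooth and supported in $K$, then $\chi=(\chi+av+b)-(av+b)$ is the required representation for suitable large $a$ and $b$.
\end{proof}

\par Part (1) of the next lemma is Cegrell's integration by parts \cite{C}, and part (2) goes back to \cite{PS}. We include the proofs since we work on a manifold.

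\begin{Lemma}\label{L:en}
\begin{enumerate}
\item $I_\phi(u_1,\dots,u_n)$ is symmetric. Consequently, it does not decrease when any argument is replaced by a smaller one.
\item If $u,v\in\E$ and $u\le v$, then $L_v(\phi)\le L_u(\phi)$.
\item If $v_j\in\E$ increase to $v\in\E\cup\{0\}$ and $I_\phi(v_1)<\infty$, then $I_\phi(v_j)\to I_\phi(v)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $n\ge2$ and $T=dd^cu_3\wedge\dots\wedge dd^cu_n\wedge dd^c\phi$. The function $(u_1\vee r)-u_1$ has compact support, so
\[\int_D((u_1\vee r)-u_1)\,dd^cu_2\wedge T=\int_{\{u_1\le r\}}u_2\,dd^c((u_1\vee r)-u_1)\wedge T\le\int_D(-u_2)\,dd^cu_1\wedge T.\]
We let $r\to0^-$ and then interchange $u_1$ and $u_2$.

\par (2) Replacing $u$ by $cu$ and letting $c\to1^+$ at the end, we may assume that $u<v$. Set
\begin{equation}\label{e:vj}
v_j=u\vee(v-1/j),\qquad U_j=\{u<v-1/j\}.
\end{equation}
The functions $v_j$ increase to $v$, and each equals $u$ outside a compact set. The open sets $U_j$ increase to $D$, and $v_j=v-1/j$ on $U_j$. By (1)
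\[L_u(\phi)=L_{v_j}(\phi)\ge\int_{U_j}\phi\,(dd^cv)^n+I_\phi(v),\]
and the right side tends to $L_v(\phi)$.

\par (3) For any indices $j_1,\dots,j_n$ part (1) gives
\[I_\phi(v)\le\lim_jI_\phi(v_j)\le I_\phi(v_{j_1},\dots,v_{j_n})\le I_\phi(v_1)<\infty.\]
Letting $j_1\to\infty$, we replace $v_{j_1}$ by $v$ by dominated convergence. If $v=0$ we are done. Otherwise we use the symmetry and repeat this for $j_2,\dots,j_n$.
\end{proof}

\section{Envelopes and uniform boundedness}\label{S:env}
\par We denote by $Eh$ the largest plurisubharmonic minorant of a continuous function $h$.

\begin{Lemma}\label{L:env}
Let $\rho\in\E$ and let $h\not\equiv0$ be a continuous function with $\rho\le h\le0$. Then $Eh\in\E$, $Eh\ge\rho$, and $(dd^cEh)^n$ is carried by $\{Eh=h\}$. In particular, it is carried by $\{h<0\}$.
\end{Lemma}
\begin{proof}
The function $v=Eh$ satisfies $v\ge\rho$, and $v<0$ by the maximum principle. Let $\eps>0$. Since $D$ is Stein, near $K=\{\rho\le-\eps\}$ the function $v$ is a decreasing limit of smooth plurisubharmonic functions $v_j$ (see \cite[Theorem 5.5]{FN}). By Dini's theorem $v_j\le h+\eps$ on $K$ for some $j$. The function $\rho\vee(v_j-3\eps)$ equals $\rho$ on $K\cap\{\rho>-2\eps\}$. Hence it extends by $\rho$ to a continuous plurisubharmonic function $v'\le h$ on $D$, and $v'\le v\le v'+3\eps$. So $v$ is continuous. By the balayage argument of \cite[Section 9]{BT}, $(dd^cv)^n=0$ on $\{v<h\}$.
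\end{proof}

\par On strongly hyperconvex domains the following theorem is a consequence of \cite[Theorem 3.3]{P1}, which was proved by approximation with multipole Green functions. We use instead the known argument with contact sets (compare \cite{Da}).

\begin{Theorem}\label{T:mass}
Let $u_1,u_2,\dots\in\E_0$ be a finite or infinite sequence with $\sum MA(u_j)<\infty$. There is $u\in\E_0$ such that $u\le u_j\vee(-2^{-j})$ for all $j$ and $MA(u)\le\sum MA(u_j)$.
\end{Theorem}
\begin{proof}
Let $v_j=u_j\vee(-2^{-j})$. The function $h=\inf v_j$ is locally a minimum of finitely many $v_j$, and $h\ge\sum v_j\in\E$. By Lemma \ref{L:env} the function $u=Eh$ is in $\E$, and $(dd^cu)^n$ is carried by the union of the sets $\{u=v_j\}$.
\par Let $K\subset\{u=v_j\}$ be compact. The functions $(u+\eps)\vee v_j$ equal $u+\eps$ near $K$ and converge uniformly to $v_j$ as $\eps\to0^+$. The weak convergence of their Monge--Amp\`ere measures gives
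\[\int_K(dd^cu)^n\le\int_K(dd^cv_j)^n\le MA(u_j).\]
It remains to take the supremum over $K$ and the sum over $j$.
\end{proof}

\begin{Theorem}\label{T:ub}
For every continuous plurisubharmonic function $\phi\ge0$ we have $\sup_{u\in\E_1}L_u(\phi)=\sup_D\phi$. If each $L_u$, $u\in\E_1$, is finite and bounded on a family of such functions, then this family is uniformly bounded on $D$.
\end{Theorem}
\begin{proof}
Since $\mu_{u,r}(1)\le1$ for $u\in\E_1$, we have $L_u(\phi)\le\sup\phi$. Let $t<\sup\phi$. Take $\rho\in\E$ and a continuous function $\chi\not\equiv0$, $0\le\chi\le1$, with compact support in $\{\phi>t\}$. By Lemmas \ref{L:env} and \ref{L:loc} a multiple $u$ of $E(\chi\rho)$ belongs to $\E_1$, and $(dd^cu)^n$ is carried by $\{\phi>t\}$. By (\ref{e:L}), $L_u(\phi)\ge t$.
\par If the family is not uniformly bounded, it contains functions $\phi_j$, not necessarily distinct, with $\sup\phi_j>4^j$. Choose $u_j$ with $MA(u_j)=2^{-j}$ and $L_{u_j}(\phi_j)\ge2^j$. For the function $u$ from Theorem \ref{T:mass} Lemma \ref{L:en}(2) gives $L_u(\phi_j)\ge2^j$. As a multiple of $u$ lies in $\E_1$, this contradicts the assumption.
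\end{proof}

\section{The ideal boundary}\label{S:ib}
\par Monge--Amp\`ere measures on the Euclidean boundary of a domain were studied in \cite{D2,CK}. That boundary is too small for us, since already on a slit disk bounded holomorphic functions have different limits on the two sides of the slit. The construction below is modeled on the Wiener compactification of a Riemann surface \cite{CC}. A different compactification, of Martin type, was introduced in \cite{P2}.

\par Let us call $g\in\E$ {\it basic} if for each $u\in\E$ there is $c>0$ such that $u\le cg$. The functions $E(\chi\rho)$ from the last proof are basic, because $u/c\le\chi\rho$ for small $c$. On a bounded hyperconvex domain a truncated pluricomplex Green function is basic by its maximality. We fix a basic function $g$. Then $u\in\E$ is basic if and only if $u\ge Cg$ for some $C>0$. By Lemma \ref{L:en}(2) all basic functions lie in $\E_0$.

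\par Let $\cP$ be the cone of continuous plurisubharmonic functions $\phi\ge0$ with $L_g(\phi)<\infty$. It does not depend on $g$. Let $\V$ be the space of bounded functions of the form $\phi_1-\phi_2$ with $\phi_1,\phi_2\in\cP$. Since $(\phi_1-\phi_2)\vee0=(\phi_1\vee\phi_2)-\phi_2$, the space $\V$ is a vector lattice. It contains the constants and, by Lemma \ref{L:loc}, all real functions in $C_0^\infty(D)$.

\par Therefore $z\mapsto(\psi(z))_{\psi\in\V}$ imbeds $D$ into $\aR^\V$. The closure $\hat D$ of the image is a compact Hausdorff space in which $D$ is open and dense. The functions from $\V$ extend continuously to $\hat D$, and by the lattice version of the Stone--Weierstrass theorem they are dense in $C(\hat D,\aR)$. We call $\Gamma=\hat D\setminus D$ the {\it ideal boundary} of $D$. All measures on $\hat D$ are Radon measures.

\par Part (2) of the following proposition is the counterpart for $\Gamma$ of \cite[Theorem 3.4]{D2}.

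\begin{Proposition}\label{P:bm}
Let $u$ and $v$ be basic functions.
\begin{enumerate}
\item As $r\to0^-$, the measures $\mu_{u,r}$ and $(dd^c(u\vee r))^n$ converge weak-$*$ on $\hat D$ to a measure $\mu_u$ carried by $\Gamma$. If $\psi=\phi_1-\phi_2\in\V$, where $\phi_1,\phi_2\in\cP$, then
\begin{equation}\label{e:bm}
\mu_u(\psi)=\int_D\psi\,(dd^cu)^n+I_{\phi_1}(u)-I_{\phi_2}(u).
\end{equation}
\item If $u\le v$, then $\mu_v\le\mu_u$.
\item If $O\subset\hat D$ is open and $u=v$ on $O\cap D$, then $\mu_u=\mu_v$ on $O$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) By Lemma \ref{L:en}(2), $L_u$ is finite on $\cP$. So $\mu_{u,r}(\psi)$ converges to the right side of (\ref{e:bm}). The masses of $\mu_{u,r}$ are bounded and $\V$ is dense, hence the weak-$*$ limit exists. It vanishes on $C^\infty_0(D)$. The measure $(dd^c(u\vee r))^n-\mu_{u,r}$ is nonnegative and its mass tends to 0.

\par (2) Since $\mu_{cu}=c^n\mu_u$, we may assume that $u<v$. Take $v_j$ and $U_j$ from (\ref{e:vj}). If $\psi=\phi_1-\phi_2\in\V$ is nonnegative, then
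\[\mu_u(\psi)=\mu_{v_j}(\psi)\ge\int_{U_j}\psi\,(dd^cv)^n+I_{\phi_1}(v_j)-I_{\phi_2}(v_j).\]
By Lemma \ref{L:en}(3) the right side tends to $\mu_v(\psi)$. Such $\psi$ are dense among nonnegative continuous functions on $\hat D$.

\par (3) The measures $(dd^c(u\vee r))^n$ and $(dd^c(v\vee r))^n$ coincide on $O$ for all $r$.
\end{proof}

\par We set $\sigma=\mu_g$. For an arbitrary $u\in\E_0$ the functions $u^{(j)}=u\vee jg$ are basic and decrease to $u$. When $j$ is large, $u^{(j)}=u$ on a given compact set. Hence for fixed $r$ we have $\mu_{u,r}=\mu_{u^{(j)},r}$ for large $j$. Together with Lemma \ref{L:en}(2) this shows that
\begin{equation}\label{e:app}
L_{u^{(j)}}(\phi)\nearrow L_u(\phi)
\end{equation}
for all continuous plurisubharmonic functions $\phi\ge0$.

\par By Proposition \ref{P:bm} the measures $\mu_{u^{(j)}}$ increase, and $c\sigma\le\mu_{u^{(j)}}\le j^n\sigma$ for some $c>0$. By (\ref{e:app}) their masses tend to $MA(u)$. So they converge in norm to a measure
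\[\mu_u=w_u\sigma,\qquad w_u\ge c,\qquad\int_\Gamma w_u\,d\sigma=MA(u).\]
For basic $u$ this agrees with the previous definition. We call $w_u$ the {\it weight} of $u$. It is immediate from the construction that $w_{au}=a^nw_u$ for $a>0$, that $w_v\le w_u$ when $u\le v$, and that $w_u$ does not change when $u$ is changed on a compact set.

\par The next lemma is the key step. It concentrates the boundary measure on a given set without using peak functions.

\begin{Lemma}\label{L:key}
For every nonempty compact set $K\subset\Gamma$ and every $\eps>0$ there is a basic function $u$ such that $\mu_u=\sigma$ on $K$ and $MA(u)<\sigma(K)+\eps$.
\end{Lemma}
\begin{proof}
Since $\sigma$ is regular and $\V$ is dense, there is $\psi=\phi_1-\phi_2\in\V$, with $\phi_1,\phi_2\in\cP$, such that $\psi\ge0$ on $\hat D$, $\psi>1$ on $K$ and $\sigma(\psi)<\sigma(K)+\eps$. Take a continuous function $\chi:\hat D\to[0,1]$ equal to 1 on an open neighborhood $O$ of $K$ and to 0 on $\{\psi\le1\}$. Let
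\[g_j=g\vee(-1/j),\qquad v_j=E(\chi g_j).\]
By Lemma \ref{L:env}, $v_j\in\E$ and $g_j\le v_j\le\chi g_j$. So $v_j$ is basic and equals $g_j$ on $O\cap D$. By Proposition \ref{P:bm} we have $\mu_{v_j}\le\mu_{g_j}=\sigma$, with equality on $O$.
\par The measure $(dd^cv_j)^n$ is carried by $\{\chi>0\}$, where $\psi>1$. Thus (\ref{e:bm}) and Lemma \ref{L:en}(1) give
\[MA(v_j)\le\int_D\psi\,(dd^cv_j)^n\le\mu_{v_j}(\psi)+I_{\phi_2}(v_j)\le\sigma(\psi)+I_{\phi_2}(g_j).\]
The functions $g_j$ increase to 0, so $I_{\phi_2}(g_j)\to0$ by Lemma \ref{L:en}(3). We take $u=v_j$ with $j$ large.
\end{proof}

\begin{Theorem}\label{T:dom}
For every nonnegative $w\in L^1(\sigma)$
\[\inf\{MA(u):\,u\in\E_0,\ w_u\ge w\ \text{a.e.}\}=\int_\Gamma w\,d\sigma.\]
\end{Theorem}
\begin{proof}
The inequality ``$\ge$'' is clear. Let $\eps>0$. We round $w$ up to positive multiples of a small number, and exhaust each level set of the new function, up to a null set, by disjoint compact sets. This gives at most countably many disjoint nonempty compact sets $K_j\subset\Gamma$ and numbers $c_j>0$ such that
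\[w\le\sum c_j{\bf 1}_{K_j}\ \text{a.e.},\qquad\sum c_j\sigma(K_j)<\sigma(w)+\eps.\]
Multiplying the functions from Lemma \ref{L:key} by $c_j^{1/n}$, we get $u_j\in\E_0$ with $w_{u_j}=c_j$ a.e.\ on $K_j$ and $MA(u_j)<c_j\sigma(K_j)+2^{-j}\eps$. The function $u$ from Theorem \ref{T:mass} satisfies $w_u\ge\sup_jw_{u_j}\ge w$ and $MA(u)<\sigma(w)+2\eps$.
\end{proof}

\section{Boundary values in Poletsky--Stessin Hardy spaces}\label{S:hs}
\par Let $0<p<\infty$ and $u\in\E_0$. The space $H^p_u(D)$ consists of the holomorphic functions $f$ on $D$ with
\[\|f\|^p_{u,p}=L_u(|f|^p)<\infty.\]
For $p<1$ this is a quasi-norm. We write $H^p(D)=H^p_g(D)$ and $\|f\|_p=\|f\|_{g,p}$. By Lemma \ref{L:en}(2) the space $H^p(D)$ contains all $H^p_u(D)$, and another choice of $g$ gives an equivalent quasi-norm.

\begin{Theorem}\label{T:bv}
Every $f\in H^p(D)$ extends to a continuous mapping of $\hat D$ into the Riemann sphere. Its restriction $f^*$ to $\Gamma$ is finite $\sigma$-a.e., and
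\begin{equation}\label{e:bv}
\|f\|^p_{u,p}=\int_\Gamma|f^*|^pw_u\,d\sigma\quad(u\in\E_0),\qquad\sup_D|f|=\|f^*\|_{L^\infty(\sigma)},
\end{equation}
where infinite values are allowed. The mapping $f\mapsto f^*$ is a linear isometry of $H^p(D)$ onto a closed subspace of $L^p(\sigma)$, and $(fh)^*=f^*h^*$ a.e.\ for $f\in H^\infty(D)$ and $h\in H^p(D)$.
\end{Theorem}
\begin{proof}
Let $\theta$ be a smooth real function on the Riemann sphere. For large $C$ the function $\theta(\zeta)+C+C\log(1+|\zeta|^2)$ is nonnegative and subharmonic on $\aC$. Since $\log(1+|f|^2)\le C_p(1+|f|^p)$, we get $\theta\circ f\in\V$. Taking for $\theta$ the three coordinates of the sphere in $\aR^3$, we obtain the extension.

\par Let $u$ be basic, so that $\|f\|_{u,p}<\infty$. For $t\ge0$ the function $\phi_t=(|f|^{p/2}-t)\vee0$ is plurisubharmonic. For $M>0$ the function $\min\{\phi_t,M\}$ is continuous on $\hat D$ and differs from $\phi_t$ on $D$ by at most $|f|^p/M$. Hence
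\[0\le L_u(\phi_t)-\mu_u(\min\{\phi_t,M\})\le\|f\|^p_{u,p}/M.\]
Letting $M\to\infty$, we see that $\mu_{u,r}(\phi_t)$ increases to $\mu_u(\phi_t)$ as $r\to0^-$. Since $|f|^p=2\int_0^\infty\phi_t\,dt$, the monotone convergence theorem gives $L_u(|f|^p)=\mu_u(|f^*|^p)$. In particular, $f^*$ is finite a.e., and so the mapping $f\mapsto f^*$ respects sums and products. The equality extends to all $u\in\E_0$ by (\ref{e:app}).

\par By Theorem \ref{T:ub}, $\sup_D|f|=\sup_{u\in\E_1}\|f\|_{u,p}\le\|f^*\|_{L^\infty(\sigma)}$. The reverse inequality holds by continuity.

\par Finally, by Lemma \ref{L:loc} a Cauchy sequence $\{f_j\}$ in $H^p(D)$ converges uniformly on compacta to a holomorphic function $f$. For all $r$ we have $\mu_{g,r}(|f-f_j|^p)\le\liminf_k\|f_k-f_j\|_p^p$. So $H^p(D)$ is complete and its image is closed.
\end{proof}

\section{Weights and multipliers}\label{S:wm}
\par In this section $\lambda$ is a finite measure on an arbitrary measurable space, and $H$ is a closed complex subspace of $L^p(\lambda)$ containing the constants. A {\it multiplier} of $H$ is a function $f\in L^\infty(\lambda)$ such that $fH\subset H$.

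\par On the unit circle a weight bounded away from zero equals $|h|^p$ for an outer function $h$. No such functions are available in general. The following two lemmas serve as substitutes.

\begin{Lemma}\label{L:us}
Let $0<p<\infty$, $0\le w\in L^1(\lambda)$ and $\eps>0$. There is a sequence $\{h_j\}\subset H$ such that $\sum\|h_j\|_p^p\le(1+\eps)\|w\|_1$ and
\[\int|f|^pw\,d\lambda\le\sum_j\|fh_j\|_p^p\]
for all multipliers $f$.
\end{Lemma}
\begin{proof}
Let $S$ be the set of real functions $v\in L^1(\lambda)$ for which there are finitely many $h_j\in H$ with $\sum\|h_j\|^p_p\le1$ and $\int|f|^p|v|\,d\lambda\le\sum\|fh_j\|_p^p$ for all multipliers $f$. It is a convex symmetric subset of the unit ball of the real space $L^1(\lambda)$.

\par For a set $Z$ of positive measure let
\[c=\sup\Big\{\int_Z|h|^p\,d\lambda:\,h\in H,\ \|h\|_p=1\Big\}.\]
Then $0<c\le1$. If $h\in H$ and $\|h\|_p=1$, then $c^{-1}{\bf 1}_Z|h|^p\in S$, because $fh\in H$ and therefore $c^{-1}\int_Z|fh|^p\,d\lambda\le\|fh\|_p^p$. Thus $S$ contains nonnegative functions that vanish outside $Z$ and have integrals arbitrarily close to 1.

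\par It follows that $\sup_{v\in S}\int bv\,d\lambda=\|b\|_\infty$ for every real $b\in L^\infty(\lambda)$. By the Hahn--Banach theorem $S$ is dense in the unit ball. We may assume that $\|w\|_1=1$. For $0<\delta<1$ we choose $v_0\in S$ with $\|w-v_0\|_1\le\delta$, repeat this for $(w-v_0)/\delta$, and so on. We get $w=\sum_{k\ge0}\delta^kv_k$ with $v_k\in S$. This yields the required sequence with $\sum\|h_j\|_p^p\le(1-\delta)^{-1}$.
\end{proof}

\par To pass to finitely many functions we use Stegall's variational principle \cite{St} in the following form (see \cite[Chapter 5]{Ph}). {\it Let $X$ be a reflexive Banach space, and let $\Phi:X\to(-\infty,\infty]$ be a lower semicontinuous function such that $\Phi\not\equiv\infty$ and $\Phi(x)\ge\|x\|-C$. Then $\Phi+\ell$ attains its minimum for some continuous real-linear functional $\ell$.} We extract our estimate from the second order condition at a minimum over vector-valued functions. A similar device is used for low-rank semidefinite programs in \cite{MMMO}.

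\begin{Lemma}\label{L:st}
Let $2\le p<\infty$ and $0\le w\in L^1(\lambda)$. There are $h_1,h_2\in H$ and a constant $C$ such that
\[\int|f|^2w\,d\lambda\le C\int|f|^2(1+|h_1|^p+|h_2|^p)\,d\lambda\]
for all multipliers $f$.
\end{Lemma}
\begin{proof}
For $h=(h_1,h_2)$ in $X=H\times H$ let $|h|^2=|h_1|^2+|h_2|^2$ and $\|h\|^p=\int|h|^p\,d\lambda$. The space $X$ is reflexive. Cutting $w$ at rapidly growing levels, we write $w=\sum_{k\ge1}w_k$, where the functions $w_k\ge0$ are bounded and $a_k=\|w_k\|_1$ satisfy $\sum ka_k<\infty$. The functionals
\[G_k(h)=\int w_k\log(1+|h|^2)\,d\lambda\]
are Lipschitz on $X$, and
\begin{equation}\label{e:G}
G_k(th)\le G_k(h)+2a_k\log t,\qquad t\ge1.
\end{equation}
Let $m_k=\sup\{G_k(h):\|h\|\le1\}$ and
\[\Phi(h)=\|h\|^p+\sum_k(m_k-G_k(h)).\]

\par {\bf Step 1:} {\it The variational principle applies to $\Phi$.}
\par By (\ref{e:G}) the continuous functions $m_k-G_k(h)+2a_k\log^+\|h\|$ are nonnegative. So $\Phi$ is lower semicontinuous and
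\[\Phi(h)\ge\|h\|^p-2\|w\|_1\log^+\|h\|\ge\|h\|-C.\]
To see that $\Phi\not\equiv\infty$, take $y_k\in X$ with $\|y_k\|\le1$ and $G_k(y_k)\ge m_k-2^{-k}$. Let $y=\sum2^{-k}\zeta_ky_k$, where the $\zeta_k$ are independent and uniformly distributed on the unit circle. Then $\|y\|\le1$. For $a,b\in\aC^2$ the mean of
\[\log(1+|a\zeta+b|^2)=\log(1+|a+b\bar\zeta|^2)\]
over $|\zeta|=1$ is at least $\log(1+|a|^2)$ by subharmonicity. Hence the expectation of $G_k(y)$ is at least
\[G_k(2^{-k}y_k)\ge m_k-2^{-k}-2ka_k\log2.\]
Thus $\Phi(y)$ has finite expectation.

\par {\bf Step 2:} {\it If $h$ is a minimum point of $\Phi+\ell$, then for all $\gamma\in H$}
\begin{equation}\label{e:so}
\int\frac{|\gamma|^2w}{1+|h|^2}\,d\lambda\le\frac{p(p+2)}4\int|\gamma|^2|h|^{p-2}\,d\lambda.
\end{equation}
\par Let $e_1,e_2$ be the standard basis of $\aC^2$. For $F\in C^2(\aC^2)$ and $0<t\le1$ set
\[\Delta_tF=\frac1{t^2}\sum_{j=1}^2\Big(\frac1{2\pi}\int_0^{2\pi}F(h+te^{i\theta}\gamma e_j)\,d\theta-F(h)\Big).\]
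As $t\to0$, this function converges pointwise to $|\gamma|^2(F_{z_1\bar z_1}+F_{z_2\bar z_2})(h)$. We take $F_0=\log(1+|z|^2)$ and $F_1=|z|^p$, for which the sums of derivatives equal
\[\frac{2+|z|^2}{(1+|z|^2)^2}\ge\frac1{1+|z|^2}\qquad\text{and}\qquad\frac{p(p+2)}4|z|^{p-2}\]
respectively.
\par The mean of $\ell$ over each of our circles is $\ell(h)$, so the mean of $\Phi$ is at least $\Phi(h)$, which is finite. The series defining $\Phi$ may be averaged termwise, since on these circles its terms are bounded below by a fixed multiple of $-a_k$. Therefore
\[\int w\,\Delta_tF_0\,d\lambda\le\int\Delta_tF_1\,d\lambda.\]
Here $\Delta_tF_0\ge0$ because $F_0$ is plurisubharmonic, and $|\Delta_tF_1|\le C|\gamma|^2(|h|+|\gamma|)^{p-2}\in L^1(\lambda)$. Fatou's lemma on the left and dominated convergence on the right give (\ref{e:so}).

\par Adding the inequalities (\ref{e:so}) for $\gamma=f$, $fh_1$ and $fh_2$, we obtain
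\[\int|f|^2w\,d\lambda\le\frac{p(p+2)}4\int|f|^2(1+|h|^2)|h|^{p-2}\,d\lambda,\]
and the lemma follows.
\end{proof}

\section{The projective limit}\label{S:pl}
\par By Theorem \ref{T:mass} and Lemma \ref{L:en}(2) any two of the quasi-norms $\|\cdot\|_{u,p}$, $u\in\E_1$, are dominated by a multiple of a third one. So the spaces $H^p_u(D)$, $u\in\E_1$, form a projective system with respect to inclusions. Its limit is
\[X^p=\bigcap_{u\in\E_1}H^p_u(D)\]
with the topology defined by all these quasi-norms. The limit of the spaces of $k$-tuples considered in \cite{P1} is $(X^p)^k$.

\par The algebra $H^\infty(D)$ acts on $H^p(D)$ by multiplication. The {\it strong operator topology} on it is defined by the functions $f\mapsto\|fh\|_p$, $h\in H^p(D)$. The {\it ultrastrong topology} is defined by the functions $f\mapsto(\sum\|fh_j\|_p^p)^{1/p}$, where $\sum\|h_j\|_p^p<\infty$.

\begin{Theorem}\label{T:main}
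Let $D$ be a hyperconvex manifold and $0<p<\infty$.
\begin{enumerate}
\item $\bigcap_{u\in\E_1}H^p_u(D)=H^\infty(D)$.
\item The topology of $X^p$ is the ultrastrong topology. It is also the topology defined by the functions $f\mapsto\|f^*\|_{L^p(w\sigma)}$, $0\le w\in L^1(\sigma)$.
\item If $p$ is an even integer, then it is the strong operator topology.
\item If $D\subset\aC^n$ is a bounded strongly pseudoconvex domain with $C^2$ boundary, then it is the strong operator topology for every $p$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) This is Theorem \ref{T:ub} applied to the single function $|f|^p$.

\par (2) By (\ref{e:bv}) each $\|f\|_{u,p}$ has the form $\|f^*\|_{L^p(w\sigma)}$. By Theorem \ref{T:dom} each $\|f^*\|_{L^p(w\sigma)}$ is dominated by a multiple of $\|f\|_{u,p}$ for some $u\in\E_1$. So these two families define the same topology.
\par By Theorem \ref{T:bv} we can apply Lemma \ref{L:us} to $H=H^p(D)\subset L^p(\sigma)$. It shows that $\|f^*\|_{L^p(w\sigma)}$ is ultrastrongly continuous. Conversely, if $\sum\|h_j\|_p^p<\infty$, then $w=\sum|h_j^*|^p\in L^1(\sigma)$ and $\sum\|fh_j\|_p^p=\int|f^*|^pw\,d\sigma$.

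\par (3) Let $u\in\E_1$. We apply Lemma \ref{L:st} to $w=w_u$ and to the multipliers $f^{p/2}$, $f\in H^\infty(D)$. This gives
\begin{equation}\label{e:sot}
\|f\|_{u,p}^p\le C\big(\|f\|_p^p+\|fh_1\|_p^p+\|fh_2\|_p^p\big)
\end{equation}
with $h_1,h_2\in H^p(D)$ independent of $f$. So the strong operator topology is at least as strong as that of $X^p$. The converse follows from (2).

\par (4) We need two classical facts. Let $\lambda$ be the surface measure on $\partial D$.
\par First, a strictly plurisubharmonic defining function of $D$ is basic by Hopf's lemma. Its Demailly measures are uniformly comparable to the surface measures on its level sets near $\partial D$. So for each $q>0$ the space $H^q(D)$ is the classical Hardy space (see \cite{PS}). Nontangential limits identify it, up to equivalence of quasi-norms, with a closed subspace of $L^q(\lambda)$ (see \cite{S}).
\par Second, for each $\zeta\in\partial D$ there is a function $F_\zeta$ holomorphic near $\overline D$ such that
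\[-c_1|z-\zeta|^2\le\re F_\zeta(z)\le-c_2|z-\zeta|^2,\qquad z\in\partial D,\]
where $c_1,c_2>0$. Indeed, by \cite{F} there is a holomorphic imbedding $\Psi$ of a neighborhood of $\overline D$ into some $\aC^N$ that takes $\partial D$ into the boundary of a bounded strongly convex $C^2$ domain. We set $F_\zeta(z)=\langle\Psi(z)-\Psi(\zeta),\nu\rangle$, where $\nu$ is the outward normal at $\Psi(\zeta)$.

\par Now let $u\in\E_1$. By (2) and the first fact there is $W\in L^1(\lambda)$, $W\ge0$, such that $\|f\|^p_{u,p}\le\int|f|^pW\,d\lambda$ for all $f\in H^\infty(D)$. Choose an integer $m$ with $q=mp\ge2$. Lemma \ref{L:st} for $H^q(D)\subset L^q(\lambda)$ gives $k_1,k_2\in H^q(D)$ such that
\[\int|f|^2W\,d\lambda\le\int|f|^2V\,d\lambda,\qquad V=C(1+|k_1|^q+|k_2|^q),\]
for all $f\in H^\infty(D)$. We substitute $f=e^{tF_\zeta}$, $t\ge1$. The probability densities $|f|^2/\int|f|^2d\lambda$ are bounded by $C't^{n-1/2}e^{-2c_2t|z-\zeta|^2}$. Letting $t\to\infty$, we get $W(\zeta)\le V(\zeta)$ at every common Lebesgue point $\zeta$ of $W$ and $V$. Hence (\ref{e:sot}) holds with $h_j=k_j^m\in H^p(D)$, and we conclude as in (3).
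\end{proof}

\par The inequality $W\le V$ in the last argument is close in spirit to the theorems of Aleksandrov \cite{A} and L{\o}w \cite{L} on holomorphic functions with prescribed boundary moduli.

\par The next corollary lists properties of $X^p$ that do not depend on $p$. The passage to series of point evaluations in its proof goes back to \cite{BSZ}.

\begin{Corollary}\label{C:dual}
A subset of $X^p$ is bounded if and only if it is uniformly bounded on $D$. A sequence $\{f_j\}$ converges to $0$ in $X^p$ if and only if it is uniformly bounded and $f_j^*\to0$ in the measure $\sigma$. If $p\ge1$, then the continuous linear functionals on $X^p$ are exactly the functionals
\[f\mapsto\sum_jc_jf(z_j),\qquad z_j\in D,\quad\sum_j|c_j|<\infty.\]
\end{Corollary}
\begin{proof}
The first claim is Theorem \ref{T:ub}. The second follows from the first, (\ref{e:bv}) and dominated convergence.
\par Let $p\ge1$. By Theorem \ref{T:main}(2), the Hahn--Banach theorem and the H\"older inequality, the dual of $X^p$ is the space $Q$ of functionals $f\mapsto\int f^*b\,d\sigma$, $b\in L^1(\sigma)$. We give $Q$ the quotient norm of $L^1(\sigma)$. By Theorem \ref{T:bv} the space $H^\infty(D)=H^2(D)\cap L^\infty(\sigma)$ is weak-$*$ closed in $L^\infty(\sigma)$, so $Q^*=H^\infty(D)$ isometrically.
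\par Point evaluations belong to $Q$ by Lemma \ref{L:loc}. They have norm 1 and they determine the norm of $Q^*$. So their absolutely convex hull is dense in the unit ball of $Q$. Successive approximation, as in Lemma \ref{L:us}, represents each element of $Q$ by a series of the stated form. Conversely, all such series converge in $Q$.
\end{proof}

\par In contrast to this, the space $X^p$ itself determines $p$.

\begin{Theorem}\label{T:ni}
If $D$ carries a nonconstant bounded holomorphic function and $0<p<q<\infty$, then the topological vector spaces $X^p$ and $X^q$ are not isomorphic.
\end{Theorem}
\begin{proof}
Take a nonconstant $F\in H^\infty(D)$ with $\sup_D|F|=1$, and points $z_k$ for which $|F(z_k)|\to1$ so fast that $\{F(z_k)\}$ is an interpolating sequence in the unit disk. By P. Beurling's theorem \cite[Theorem VII.2.1]{G} there are holomorphic functions $B_k$ on the disk such that $B_k(F(z_j))=\delta_{jk}$ and $\sum|B_k|$ is bounded. Let $F_k=(B_k\circ F)^l$, where $l\ge1/p$ is an integer. Then $F_k(z_j)=\delta_{jk}$, and both $\sum|F_k|$ and $\sum|F_k|^p$ are bounded on $D$.

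\par For $s>0$ and a summable sequence $c_k>0$ the function
\[N_s(f)=\Big(\sum c_k|f(z_k)|^s\Big)^{1/s}\]
is continuous on $X^s$. Indeed, choose $h_k$ in the unit sphere of $H^s(D)$ so that $|h_k(z_k)|$ is at least half of the supremum of $|h(z_k)|$ over this sphere. Then $|f(z_k)|\le2\|fh_k\|_s$, and Theorem \ref{T:main}(2) applies.

\par Suppose that $T:X^q\to X^p$ is an isomorphism, and assume first that $p\ge1$. The finite sums $\sum\zeta_kF_k$ with $|\zeta_k|=1$ form a bounded set. By Corollary \ref{C:dual} their images are uniformly bounded. So $\sum|TF_k|$, and hence $\sum|TF_k|^p$, is bounded on $D$. Take $c_k=k^{-q/p}$. There is $u\in\E_1$ with $N_q(f)\le C\|Tf\|_{u,p}$, and we get the contradiction
\[\sum_k\frac1k=\sum_kN_q(F_k)^p\le C^p\sum_k\|TF_k\|_{u,p}^p<\infty.\]

\par Now let $p<1$. Set $s=\min\{q,1\}$ and $c_k=k^{-1-\delta}$, where $0<\delta<1-p/s$. There are $u,v\in\E_1$ and constants $C,C'$ such that $N(f)=C\|T^{-1}f\|_{v,q}$ satisfies $N_p(f)\le N(f)\le C'\|f\|_{u,p}$. So the numbers $d_k=N(F_k)^p$ are positive and summable. Since $N^s$ is subadditive, the function $f=\sum_{k\le m}d_k^{-1/p}F_k$ satisfies
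\[\sum_{k\le m}c_k/d_k=N_p(f)^p\le N(f)^p\le m^{p/s}.\]
By the Cauchy--Schwarz inequality
\[m^{1-\delta}\le\Big(\sum_{k\le m}c_k^{1/2}\Big)^2\le m^{p/s}\sum_kd_k,\]
which fails for large $m$.
\end{proof}

\par We conclude with the reduction of $H^\infty$ problems to $H^p_u$ problems. It was proved in \cite{PSh} for the unit disk and $p>1$, and we follow the separation argument used there. The version in \cite[Theorem 4.5]{P1} concerns strongly pseudoconvex domains and $p=2$, and it assumes that $A$ meets all finite intersections of the balls.

\begin{Theorem}\label{T:cs}
Let $D$ be a hyperconvex manifold, $1\le p<\infty$ and $R>0$. A closed convex set $A\subset(H^p(D))^k$ contains an element $f=(f_1,\dots,f_k)$ with $\sum\|f_j\|_\infty\le R$ if and only if for every $(u_1,\dots,u_k)\in\E_1^k$ it contains an element $f$ with $\sum\|f_j\|_{u_j,p}\le R$.
\end{Theorem}
\begin{proof}
The necessity is clear. Suppose that $A\ne\emptyset$ has no element with $\sum\|f_j\|_\infty\le R$. By Theorem \ref{T:bv} we may regard $A$ as a closed convex subset of $(L^p(\sigma))^k$. It is disjoint from the weakly compact convex set
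\[\Big\{\psi\in(L^\infty(\sigma))^k:\ \sum\|\psi_j\|_\infty\le R\Big\}.\]
Separating these sets strictly and normalizing, we find $b_1,\dots,b_k\in L^1(\sigma)$ and $a<1$ such that $\|b_j\|_1<a$ for all $j$ and $\re\sum\int f_j^*b_j\,d\sigma\ge R$ for all $f\in A$. By Theorem \ref{T:dom} there are $u_j\in\E_1$ with $w_{u_j}\ge|b_j|/a$. Since the $\mu_{u_j}$ are probability measures, every $f\in A$ satisfies
\[\sum_j\|f_j\|_{u_j,p}\ge\sum_j\int_\Gamma|f_j^*|\,d\mu_{u_j}\ge R/a>R.\qedhere\]
\end{proof}

\end{document}
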